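# One-dimensional wave turbulence past the kinetic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Majda–McLaughlin–Tabak (MMT) equation with dispersion $|k|^\sigma$, $1<\sigma\le2$, on a circle of length $L$, with a cubic nonlinearity of strength $\alpha$. The four-wave collision operator vanishes in this range, and we ask what replaces it. The data are Gaussian and out of equilibrium, with a positive spectrum that has a power-law tail.

For the defocusing nonlinear Schrödinger equation ($\sigma=2$), we prove that there is no kinetic evolution on any timescale: the spectrum stays within $O(\alpha)$ of its initial value in mean over frequencies, for all times and all $L$. In the focusing case this holds for exponentially long times when $L\le|\alpha|^{-3+\epsilon}$. For every $1<\sigma\le2$ and $|\alpha|=L^{-\gamma}$ with $\gamma>\frac12$, the whole law of the solution stays close to the initial law, in total variation, until a power of $L$ past the kinetic time $\alpha^{-2}$. Finally, on a shorter time interval we derive the leading drift of the spectrum. It is a six-wave collision operator with rate $\alpha^4$, whose kernel is nonzero for $1<\sigma<2$.

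## 1. Introduction

Wave turbulence theory describes a weakly nonlinear system through its spectrum, the mean square amplitude of each Fourier mode. One lets the size $L$ of the domain grow and the strength $\alpha$ of the nonlinearity shrink, usually along a scaling law $|\alpha|=L^{-\gamma}$ with $0<\gamma<1$. For a cubic equation, the spectrum should then follow a four-wave kinetic equation on the timescale
$$T_{\rm kin}=\alpha^{-2}.$$
This is a theorem for the nonlinear Schrödinger (NLS) equation in dimensions $d\ge3$. In dimension one, the derivations in the literature stop at or before $T_{\rm kin}^{2/3}$.

We consider the MMT model [21]
$$i\partial_tu=|\nabla|^\sigma u+2\alpha|u|^2u,\qquad x\in\mathbb T_L=\mathbb R/L\mathbb Z,\qquad 1<\sigma\le2, \tag{MMT}$$
which is the NLS when $\sigma=2$. The dispersion relation $\omega(k)=|k|^\sigma$ is strictly convex. Hence all four-wave resonances are trivial, and the kinetic equation reads $\partial_tn=0$. Vassilev [28] justified this up to times $L^{-\epsilon}T_{\rm kin}^{5/8}$. She raised two questions: whether one can reach $T_{\rm kin}$, and which kinetic theory, if any, governs the spectrum. We address both. (Up to a rescaling by constants, the equation in [28] is (MMT) with $\alpha<0$.)

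### 1.1. Statement of the main results

Write $u=L^{-1/2}\sum_{k\in\mathbb Z_L}u_ke^{ikx}$, where $\mathbb Z_L=\frac{2\pi}L\mathbb Z$. We assume that the $u_k(0)$ are independent circular complex Gaussians with $\mathbb E|u_k(0)|^2=n_{\rm in}(k)$. Throughout, $f=1/n_{\rm in}$ is smooth and satisfies, for some $s\ge8$,
$$f(k)\ge c\langle k\rangle^{2s},\qquad |f^{(j)}(k)|\le C\langle k\rangle^{2s-j}\quad(j=0,1,2).\tag{DAT}$$

Let $\mu_t$ be the law of $u(t)$, let $\mu=\mu_0$, and let $\operatorname{Ent}(\nu)=\int\log\frac{d\nu}{d\mu}\,d\nu$. For a real Schwartz function $\psi$, set
$$\mathcal N_\psi(t)=\frac1L\sum_k\psi(k)\big(\mathbb E|u_k(t)|^2-n_{\rm in}(k)\big).$$

**Theorem 1.1 (NLS).** *Let $\sigma=2$, let $s$ be an integer, and let $f$ be the sum of a polynomial and a Schwartz function. Fix $\epsilon\in(0,1)$. Suppose $L\ge3$ and one of the following holds:*

*(a) $0<\alpha\le1$ and $t\in\mathbb R$;*

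*(b) $\alpha<0$, $|\alpha|$ is sufficiently small, $L\le|\alpha|^{-3+\epsilon}$ and $|t|\le\exp(|\alpha|^{-1+\epsilon})$.*

*Then, with constants independent of $L,\alpha,t$,*
$$\frac1L\sum_k\big|\mathbb E|u_k(t)|^2-n_{\rm in}(k)\big|\le C|\alpha|,\qquad|\mathcal N_\psi(t)|\le C_\psi\alpha^2.\tag{1.1}$$
*In case (a), also $\operatorname{Ent}(\mu_t)\le C\alpha^2L$. In case (b), this entropy bound holds after conditioning the data on an event of probability at least $1-\exp(-|\alpha|^{-1+\epsilon})$.*

**Theorem 1.2 (MMT).** *Let $1<\sigma\le2$ and $|\alpha|=L^{-\gamma}$ with $\gamma>\frac12$. Put $\beta=\min\big(\frac{2\gamma-1}4,\frac16\big)$, fix $0<\epsilon<\beta/2$, and let $T=L^{\beta-2\epsilon}T_{\rm kin}$. For large $L$ and all $|t|\le T$,*
$$\|\mu_t-\mu\|_{TV}+\sup_k\big|\mathbb E|u_k(t)|^2-n_{\rm in}(k)\big|\le CL^\epsilon\Big(L^{\frac12-\gamma}+L^{-\beta}\frac{|t|}{T_{\rm kin}}\Big)\le 2CL^{-\epsilon}.$$

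For the third result, let $I=(k_1,\dots,k_{2m})$ satisfy $k_1-k_2+\dots-k_{2m}=0$. Write $\phi_I=\phi(k_1)-\phi(k_2)+\dots-\phi(k_{2m})$ and $n^I=\prod_l n_{\rm in}(k_l)$. Define
$$\mathcal R_L(\psi)=\frac4{L^3}\sum_{k_1-k_2+k_3-k_4=0}\frac{\psi_If_I}{\omega_I^2}\,n^I,$$
where the quotient is extended by continuity. Define the six-wave collision operator, in weak form, by
$$\mathcal K_6(\psi)=\frac2{9\pi^4}\int_{\mathbb R^5}\mathcal T(I)^2\,\psi_I\,f_I\,n^I\,\boldsymbol\delta(\omega_I)\,dk_1\cdots dk_5,\tag{KIN}$$
$$\mathcal T(I)=\sum_{\{a,b\}\subset\{1,3,5\}}\ \sum_{c\in\{2,4,6\}}\frac1{\omega(k_a)+\omega(k_b)-\omega(k_c)-\omega(k_a+k_b-k_c)}.$$
The last sum has nine terms. The convergence of (KIN) is part of the proof.

**Theorem 1.3 (Six-wave drift).** *Let $1<\sigma\le2$, $|\alpha|=L^{-\gamma}$ with $\frac12<\gamma<1$, and $\epsilon>0$. As $L\to\infty$, uniformly for $L^\epsilon|\alpha|^{-1}\le t\le L$,*
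$$\frac1t\int_0^t\mathcal N_\psi(\tau)\,d\tau=\alpha^2\mathcal R_L(\psi)+\frac{\alpha^4t}2\big(\mathcal K_6(\psi)+o(1)\big).$$
*If $\sigma<2$, then $\mathcal T$ does not vanish identically on the resonant manifold.*

We add some comments on these statements.

- For the defocusing NLS, Theorem 1.1 excludes a nontrivial kinetic equation for the spectrum on every timescale and under every scaling law. Part (b) covers all scaling laws $\gamma>\frac13$.
- Theorem 1.2 does not use integrability. To our knowledge, it is the first description of the out-of-equilibrium spectrum of a non-integrable one-dimensional cubic equation that reaches $T_{\rm kin}$ in the regime $\gamma<1$. It gives propagation of chaos for all modes at once.
- The term $\alpha^2\mathcal R_L$ does not depend on $t$, so the six-wave term is the leading time-dependent one. The presence of $\mathcal R_L$ shows that the order $\alpha^2$ in (1.1) is optimal.
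- The profile $n_{\rm in}$ may be any smooth positive function on any given compact set. However, we need Gaussian data and a power-law tail, whereas [28] treats Schwartz profiles and also random phases.
- We do not reach the six-wave time $\alpha^{-4}$ when $\sigma<2$. We also do not treat $\gamma\le\frac12$ when $\sigma<2$, or the range $0<\sigma<1$.

### 1.2. Background literature

**1.2.1. Rigorous derivations.** Following Lukkarinen–Spohn [19] and Buckmaster–Germain–Hani–Shatah [3], Deng and Hani derived the kinetic equation for NLS in $d\ge3$ at the kinetic time and over its whole lifespan [5, 6]. These works use Feynman diagram expansions.

**1.2.2. 1D results.** The closest work is [28]. Deng–Ionescu–Pusateri [7] reached $T_{\rm kin}^{2/3-}$ for water waves, and exhibited diagrams that diverge beyond this time. The same timescale was obtained by Vassilev–Wu [29] for the $\beta$-FPUT chain and by Lü [18] for a quasilinear MMT equation. Jin–Ma [13] used normal forms to show the absence of wave turbulence for NLS when the nonlinearity is weaker than in the kinetic regime.

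In physics, six-wave equations for systems without four-wave resonances are well known [17]. So is the prediction that the spectrum of the weakly nonlinear NLS undergoes only a small reversible correction [25, 30].

**1.2.3. Transport of Gaussian measures.** On a fixed torus, $\mu_t$ is equivalent to $\mu$ for many equations. See Tzvetkov [27], Forlano–Trenberth [9] for fractional NLS, and Debussche–Tsutsumi [4] for explicit densities. Our Lemma 2.2 is a result of this known type. Zhidkov [31] constructed invariant measures from the higher NLS Hamiltonians. Almost conserved quantities in large systems at thermal equilibrium were studied by Maiocchi–Bambusi–Carati [20].

### 1.3. High-level proof overview

We do not approximate individual solutions. By Liouville's theorem, the density of $\mu_t$ is determined by the change of the single quantity $Q=\sum f(k)|u_k|^2$. We show that this change is small.

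- A **normal form** removes the quartic part of $dQ/dt$ without small divisors.
- We estimate the **Liouville operator** on Wick polynomials, one vertex at a time. Estimates of this kind for generators are familiar from stochastic dynamics [11, 16].
- A resolvent expansion then gives an **almost conserved quantity**. The expansion only involves times shorter than $T_{\rm kin}$, but the quantity it produces survives past $T_{\rm kin}$. A stopping time argument closes the estimate.
- For NLS we use **exact conservation laws**, in the spirit of Killip–Vişan–Zhang [14] and Koch–Tataru [15]. We combine them with Talagrand's transport inequality. The splitting of the field into a Gaussian part and a smoother shift is modelled on Barashkov–Gubinelli [2].

## 2. Preparations

### 2.1. Parameters, notations, and norms

We assume $L\ge3$ and $|\alpha|\le1$. Constants may depend on $n_{\rm in},\sigma,\gamma,\epsilon,\psi$ and on a bound for the degree of the polynomials involved. They do not depend on $L,\alpha,t$ or the frequency cutoff $M$. We write $A\lessapprox B$, or $A=O^*(B)$, if $|A|\le C(\log L)^CB$. Set
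$$n=n_{\rm in},\qquad\mathfrak a=|\alpha|L^{1/2},\qquad w(k)=\langle k\rangle^{-\sigma},\qquad[x]=L^{-1}+|x|,\qquad s'=s-\tfrac\sigma4.$$
Let $N_\phi=\sum\phi(k)|u_k|^2$, $Q=N_f$, and $\|u\|_{H^a}^2=\sum\langle k\rangle^{2a}|u_k|^2$.

A *leg* is a pair $j=(k,\zeta)\in\mathbb Z_L\times\{\pm1\}$. Put $\bar j=(k,-\zeta)$, $z_{(k,+)}=u_k$, $z_{(k,-)}=\bar u_k$, and $d_j=\partial/\partial z_{\bar j}$. For a tuple of legs $J=(j_1,\dots,j_m)$, write
$$\zeta_J=\sum\zeta_l,\qquad p_J=\sum\zeta_lk_l,\qquad\phi_J=\sum\zeta_l\phi(k_l).$$
A superscript denotes a product over the legs, as in $z^J$, $d^J$, $n^J$, $w^J$. We write $w(J)$ for $w^J$ with the factor of one largest leg omitted.

Let $\Gamma_m$ be the set of $m$-tuples with $p_J=\zeta_J=0$. Let $K_1\ge K_2\ge\cdots$ be the numbers $\langle k_l\rangle$ in decreasing order, so that $K_1\sim K_2$ on $\Gamma_m$. We abbreviate $z_{j_l}$, $d_{j_l}$, $n(k_l)$ by $z_l$, $d_l$, $n_l$.

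### 2.2. Preliminary reductions

Since $\sigma>1$, the space $X=H^{s-\sigma/2}$ has full $\mu$-measure. Let $\Phi_t$ be the flow of (MMT), and $\Phi^M_t$ its Galerkin truncation to $|k|\le M$. For either sign of $\alpha$, mass and energy control the norm of $H^{\sigma/2}\subset L^\infty$. By the standard local theory, both flows are therefore global on $X$, and $\Phi_t^Mu\to\Phi_tu$ in $X$, locally uniformly in $t$.

All polynomials and operators below involve only legs with $|k|\le M$, unless we pass to the limit explicitly. The derivative of a polynomial along $\Phi^M_t$ is given by $\mathcal L=\mathcal L_0+\alpha\mathcal L_1$, where
$$\mathcal L_0z^J=-i\omega_Jz^J,\qquad\mathcal L_1=\frac{2i}{3L}\sum_{\Gamma_4}\zeta_4z_1z_2z_3d_4.$$

Up to order, $J\in\Gamma_4$ has signs $(+,-,+,-)$ and wave numbers $(k,k+p,k+p+q,k+q)$. Then
$$\phi_J=pq\,\langle\phi''\rangle,\qquad\langle\phi''\rangle:=\int_0^1\!\!\int_0^1\phi''(k+xp+yq)\,dx\,dy.$$
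Define $b_\phi(J)=\langle\phi''\rangle/\langle\omega''\rangle$, so that $\phi_J=b_\phi(J)\,\omega_J$.

**Lemma 2.1.** *We have*
$$|\omega_J|\gtrsim K_4^{-1}\min(1,|p|)\min(1,|q|).\tag{2.1}$$
*The functions $b_f,b_\psi$ are continuous in $(k,p,q)\in\mathbb R^3$, with $|b_f|\lesssim K_1^{2s-\sigma}$ and $|b_\psi|\lesssim K_1$. On unit balls, $b_\psi$ is Hölder continuous with some exponent $c_1\in(0,1]$ and constant $O(K_1)$.*

*Proof.* The number $|\omega_J|$ is the integral of $\omega''(k+x+y)>0$ over a rectangle with sides $|p|,|q|$. Its corners correspond to the four wave numbers. Keeping only the part near the corner of the smallest one gives (2.1). The upper bounds follow from $\langle\omega''\rangle\gtrsim K_1^{\sigma-2}$.

The regularity is clear for $\sigma=2$. For $\sigma<2$, the function $1/\langle\omega''\rangle$ is homogeneous of degree $2-\sigma\in(0,1)$, so it suffices to check that $\langle\omega''\rangle$ is Hölder on the unit sphere. It is smooth near points with $p=q=0$. Where $p\ne0$, it equals $p^{-1}\int_0^1(\omega'(k+p+yq)-\omega'(k+yq))\,dy$, which is $C^{\sigma-1}$. The case $q\neq0$ is symmetric. ∎

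Symmetrizing gives $\mathcal L_1N_\phi=\frac i{6L}\sum_{\Gamma_4}\phi_Jz^J$. Therefore
$$G_\phi:=\frac1{6L}\sum_{\Gamma_4}b_\phi(J)z^J\qquad\text{satisfies}\qquad\mathcal L_1N_\phi+\mathcal L_0G_\phi=0.\tag{2.2}$$
Let $D_t^M(u)=Q(\Phi_t^Mu)-Q(\Phi^M_0u)$. By (2.2),
$$D^M_t(u)=\alpha G_f(\Phi_0^Mu)-\alpha G_f(\Phi_t^Mu)+\alpha^2\int_0^t(\mathcal L_1G_f)(\Phi^M_\tau u)\,d\tau.\tag{2.3}$$

**Lemma 2.2.** *As $M\to\infty$, $D_t^M$ converges pointwise to a continuous function $D_t$ on $X$, bounded on bounded sets, and $\mu_t=e^{-D_{-t}}\mu$.*

*Proof.* Since $|b_f|\lesssim(K_1K_2)^{s-\sigma/2}$, the form $G_f$ is a bounded quartic form on $X$, uniformly in $L$ and $M$. The space $X$ is an algebra, and $\mathcal L_1G_f$ is the derivative of $G_f$ in the direction of the truncated nonlinearity. So (2.3) converges, and the limit has the stated properties. Moreover $D_{-t}\circ\Phi_t=-D_t$.

By Liouville's theorem, $\int F(\Phi^M_tu)\,d\mu=\int F(\Phi_0^Mu)e^{-D^M_{-t}}d\mu$. For bounded continuous $F\ge0$, Fatou's lemma gives $\mu_t\ge e^{-D_{-t}}\mu$. Pushing this inequality forward by $\Phi_{-t}$ gives $\mu\ge e^{D_t}\mu_{-t}$, which is the reverse inequality at time $-t$. ∎

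### 2.3. Wick polynomials

Put $y_j=\langle k\rangle^{s'}z_j$ and $\partial_j=\partial/\partial y_j$. Give the polynomials the Hilbert norm $\|\cdot\|$ in which the monomials $\prod_j y_j^{m_j}/\sqrt{m_j!}$ are orthonormal. Then $\partial_j$ is the adjoint of multiplication by $y_j$.

Let $\Delta=\sum_kn(k)\partial_{u_k}\partial_{\bar u_k}$, so that $e^{-\Delta}$ is Wick ordering. Wick monomials are orthogonal in $L^2(\mu)$ [12], and $n\lesssim\langle k\rangle^{-2s'}$. Hence
$$\int e^{-\Delta}F\,d\mu=F(0),\qquad\|e^{-\Delta}F\|_{L^2(\mu)}\lesssim\|F\|.\tag{2.4}$$

Call a polynomial *invariant* if all its monomials have $p_J=\zeta_J=0$. We use the words *even* and *odd*, for polynomials and for operators, with respect to the substitution $z_j\mapsto z_{\bar j}$. Products of the $|u_k|^2$ are even, which gives the following rule.

> **(P)** An odd invariant polynomial has no terms of degree $0$ or $2$, and no quartic terms with $\omega_J=0$.

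Conjugation by $e^\Delta$ fixes $\mathcal L_0$ and replaces $z_j$ by $z_j+n(k)d_j$. In $e^\Delta\mathcal L_1e^{-\Delta}$, move all derivatives to the right. This produces a multiple of $\sum_j\zeta z_j\,\partial/\partial z_j$, which vanishes on invariant polynomials. On such polynomials we therefore have $e^\Delta\mathcal L_1e^{-\Delta}=\mathcal A_3+\mathcal A_2+\mathcal A_1+\mathcal A_0$, where $\mathcal A_3=\mathcal L_1$ and
$$\mathcal A_2=\frac iL\sum_{\Gamma_4}(\zeta_4n_3+\zeta_3n_4)z_1z_2d_3d_4,\qquad\mathcal A_1=\frac{2i}L\sum_{\Gamma_4}\zeta_4n_2n_3z_1d_2d_3d_4,\qquad\mathcal A_0=\frac i{6L}\sum_{\Gamma_4}n^Jf_Jd^J.$$

We remove $\mathcal A_0$ by a second conjugation. Set
$$\mathcal S=-\frac1{6L}\sum_{\Gamma_4}n^Jb_f(J)d^J,\qquad U=e^{\Delta+\alpha\mathcal S},\qquad\mathcal A=\mathcal A_1+\mathcal A_2+\mathcal A_3.$$
Then $[\mathcal L_0,\mathcal S]=\mathcal A_0$, and $\mathcal S$ commutes with $\mathcal A_0$ and $\Delta$. So, on invariant polynomials,
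$$U\mathcal LU^{-1}=\mathcal L_0+\mathcal W,\qquad\mathcal W:=\alpha e^{\alpha\mathcal S}\mathcal Ae^{-\alpha\mathcal S}.\tag{2.5}$$
The operator $\mathcal S$ is even and the $\mathcal A_i$ are odd. By (2.2) and (P),
$$(\mathcal L_0+\mathcal W)(N_\phi+\alpha G_\phi)=\alpha^2F_\phi,\qquad F_\phi:=\mathcal A_3G_\phi+\mathcal A_2G_\phi.\tag{2.6}$$

A triple $J$ with $|\zeta_J|=1$ has a unique completion to an element of $\Gamma_4$. Write $b_\phi(J)$ for the value of $b_\phi$ on the completion, and $\Omega(J)$ for its signed sum of frequencies. Differentiating $G_\phi$ gives
$$\mathcal A_3G_\phi=\frac{4i}{9L^2}\sum_{\substack{(J,J')\in\Gamma_6\\|\zeta_{J'}|=1}}\zeta_{J'}b_\phi(J')z^Jz^{J'},\qquad\mathcal A_2G_\phi=\frac{4i}{L^2}\sum\zeta_4n_3\,b_\phi(\bar j_3,\bar j_4,j_5,j_6)\,z_1z_2z_5z_6.\tag{2.7}$$
In the first sum, $J$ and $J'$ are triples. In the second, $(j_1,j_2,j_3,j_4)$ and $(j_1,j_2,j_5,j_6)$ lie in $\Gamma_4$.

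Since $\sigma>1$, we have $L^{-1}\sum n(k)\langle k\rangle^{2s-\sigma}\lesssim1$. Summing over $j_3$, we see that each of $G_\phi$, $\mathcal A_2G_\phi$, $\mathcal A_3G_\phi$ has the form $L^{1-m/2}\sum_{\Gamma_m}c(J)z^J$, with
$$|c|\lesssim K_1^{2s-\sigma}\quad\text{if }\phi=f,\qquad|c|\lesssim K_1\quad\text{if }\phi=\psi.\tag{2.8}$$

### 2.4. The main estimates

For $E\in\mathbb R$, define $\|F\|_\pm=\|(L^{-1}+|\mathcal L_0-iE|)^{\pm1/2}F\|$. Note that
$$\|F\|_-\le L^{1/2}\|F\|\le L\|F\|_+.\tag{2.9}$$

**Proposition 2.3 (Bound on $\mathcal W$).** *Let $\mathfrak a\le1$. There is a constant coefficient differential operator $\mathcal C=\mathcal C_4+\mathcal C_6$, with parts of order four and six, such that the following hold for polynomials of bounded degree, uniformly in $E$.*

1. *$\|\mathcal SF\|\lesssim L^{1/2}\|F\|$ and $\|\mathcal WF\|\lesssim\|F\|$.*
2. *$\|\mathcal WF\|_-\lessapprox\mathfrak a\|F\|_+$.*
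3. *$\|\mathcal SF\|+\|\mathcal CF\|\lessapprox L^{1/2}\|F\|_+$.*
4. *$|(\mathcal WF)(0)-\alpha^2(\mathcal CF)(0)|\lesssim|\alpha|^3L\|F\|_+$.*

By (1) and (2.4), we also have $\|U^{-1}F\|_{L^2(\mu)}\lesssim\|F\|$.

**Proposition 2.4 (Bound on the density).** *In the setting of Theorem 1.2, let $0\le T'\le T$ and $\ell=L^\epsilon(\mathfrak a+L^{-\beta}\alpha^2T')$. There is $c>0$ such that, for large $L$ and all $M$,*
$$\mu\Big(\sup_{|t|\le T'}|D_t^M|>\ell\Big)\le e^{-L^c}.$$

For NLS, put $\delta=|\alpha|^{\epsilon/4}$. Let $\mathcal U=X$ if $\alpha>0$, and $\mathcal U=\{u\in X:|\alpha|^{1/2}\|u\|_\infty\le\delta\}$ if $\alpha<0$. Define
$$\mathcal E(v)=\|v\|_{H^s}^2+|\alpha|^s\|v\|_{L^{2s+2}}^{2s+2},\qquad g^\sharp(x)=\sup_{y\in\mathbb R}\frac{|g(y)|}{\langle x-y\rangle},\qquad g_*=1+g^\sharp+\sum_{j<s}|g^{(j)}|.$$

**Proposition 2.5 (Conserved quantities).** *In the setting of Theorem 1.1, let $\phi=f$ or $\phi=\psi$. There is a continuous real function $V_\phi$ on $3\mathcal U$, of polynomial growth in $\|u\|_X$, such that $N_\phi+V_\phi$ is conserved by smooth solutions while they stay in $3\mathcal U$. If $g,g+v\in\mathcal U$ and $v\in H^s$, then for every $\theta>0$,*
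$$|V_\phi(g+v)-V_\phi(g)-V_\phi(v)|\le\theta\mathcal E(v)+C_\theta\alpha^2\int_{\mathbb T_L}g_*^C,\qquad|V_\phi(v)|\lesssim\mathcal E(v).\tag{2.10}$$
*If $\alpha>0$, then $Q(v)+V_f(v)\gtrsim\mathcal E(v)$. If $\alpha<0$, then $|V_f(v)|\lesssim\delta^2Q(v)$ and $\mathcal E(v)\lesssim Q(v)$.*

### 2.5. Statement of the counting estimates

**Proposition 2.6.** *The following hold uniformly in $E\in\mathbb R$ and $p\in\mathbb Z_L$. In (i)–(iii), the sum is restricted to $p_J=p$.*

*(i) Over pairs of opposite signs, $L^{-1}\sum w(J)/[E+\omega_J]\lessapprox1/\min(1,[p])$.*

*(ii) Over pairs of equal signs, $L^{-1}\sum w(J)/[E+\omega_J]\lesssim L^{1/2}$.*

*(iii) Over triples with $|\zeta_J|=1$, $L^{-2}\sum w(J)/[E+\omega_J]\lessapprox1$.*

*(iv) For $\eta\ge L^{-4/3}$,*
$$L^{-5}\sum_{J\in\Gamma_6,\ |\omega_J|\le\eta}K_1^{-\sigma}(K_3K_4K_5K_6)^{-3}\lesssim\min(\eta,1).$$

## 3. Discussion of proof and results

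### 3.1. Counting in $d=1$

The bad estimate in one dimension is (i) at small $p$. It is the two-vector counting that limits [28]. In our formulation it occurs by itself only in $\mathcal A_2$, when $\zeta_3=-\zeta_4$. The coefficient is then $\pm(n_3-n_4)=O(|p|)$, which compensates for the loss. The same difference appears in the cancellation of irregular chains in [5, 28]. Here it is present at every such vertex, so no classification of diagrams is needed.

### 3.2. Dependence on $\gamma$

The quartic correction to $Q$ fluctuates on the scale $\mathfrak a$. This is small exactly when $\gamma>\frac12$, and we do not expect closeness in total variation otherwise. For NLS, the coercivity in Proposition 2.5 lets us use entropy per unit length instead, and this allows much larger $L$.

### 3.3. Plan of the paper

Sections 4, 5 and 6 prove Propositions 2.6, 2.3 and 2.4. Section 7 computes the six-wave term, and Section 8 proves Proposition 2.5. The theorems are proved in Section 9.

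## 4. Counting estimates

*Proof of (i).* By symmetry, we may replace $w(J)$ by $w(k)$, with $\omega_J=\omega(k+p)-\omega(k)$. The case $p=0$ is trivial. Otherwise $\omega_J$ is monotone in $k$. On $\langle k\rangle\sim R$, its derivative has size $\gtrsim\min(1,|p|)R^{\sigma-2}$. This region therefore contributes at most
$$CR^{-\sigma}\Big(1+\frac{R^{2-\sigma}\log(RL)}{\min(1,|p|)}\Big).$$
Since $\sigma>1$, we can sum over dyadic $R$.

*Proof of (ii).* On $\langle k\rangle\lesssim R$, the function $\omega(k)+\omega(p-k)$ has second derivative $\gtrsim R^{\sigma-2}$. So, for $\eta\ge L^{-1}$, it lies in a given interval of length $\eta$ at $O(L\eta^{1/2}R^{1-\sigma/2})$ lattice points. Multiply by $L^{-1}R^{-\sigma}\eta^{-1}$, and sum over dyadic $\eta$ and $R$.

*Proof of (iii).* It suffices to treat the weight $w(k_1)w(k_2)$. The third leg has sign opposite to one of the others, say the first. Fix $j_2$ and apply (i) to $(j_1,j_3)$. Then use $L^{-1}\sum_{k_2}w(k_2)/\min(1,[p\pm k_2])\lessapprox1$.

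*Proof of (iv).* For real $\phi$, let $S_\phi(t,x)=L^{-1}\sum_k\phi(k)e^{i(kx+t\omega(k))}$. For a fixed sign pattern, orthogonality in $x$ gives
$$\Big|L^{-5}\sum_{\Gamma_6}e^{it\omega_J}\prod_{l=1}^6\phi_l(k_l)\Big|\le\prod_{l=1}^2\Big(L^{-1}\sum_k\phi_l(k)^2\Big)^{1/2}\prod_{l=3}^6\|S_{\phi_l}(t)\|_\infty.\tag{4.1}$$

We claim that if $\phi$ is the indicator of an interval in $[-R,R]$, with $R\ge1$, then
$$\|S_\phi(t)\|_\infty\lesssim R\big(\langle t\rangle^{-1/2}+|t|^{1/2}L^{-1}\big).\tag{4.2}$$
This is trivial for $|t|\le1$. Van der Corput's estimate [10, Theorem 2.2] bounds an exponential sum of length $N$, whose phase has second derivative of size $\lambda$, by $C(N\lambda^{1/2}+\lambda^{-1/2})$. So the region $|k|\sim\rho$ contributes $O(\rho^{\sigma/2}|t|^{1/2}L^{-1}+\rho^{1-\sigma/2}|t|^{-1/2})$. For $\sigma<2$, sum over dyadic $\rho\lesssim R$. For $\sigma=2$, apply the estimate to the whole interval.

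It follows that $\chi=\sum_{R\text{ dyadic}}R^{-3}\mathbf 1_{[-R,R]}\sim\langle k\rangle^{-3}$ satisfies (4.2) without the factor $R$. Use the weights $w^{1/2}$ on the two largest legs and $\chi$ on the others. The bound $O(1)$ is (4.1) at $t=0$. For $\eta\le1$, majorize $\mathbf 1_{[-1,1]}$ by a nonnegative Schwartz function with compactly supported Fourier transform. The sum in (iv) is then at most
$$C\eta\int_{|t|\le C/\eta}\big(\langle t\rangle^{-2}+t^2L^{-4}\big)dt\lesssim\eta.\qquad∎$$

## 5. Stage 1: The operator $\mathcal W$

We prove Proposition 2.3.

**Lemma 5.1.** *Let $\mathcal H=\sum h(I,J)y^I\partial^J$, where $I,J$ have fixed lengths and $p_I=p_J$. Let $\Lambda=L^{-1}+|\mathcal L_0-iE|$ and $a,b\in\{0,1\}$. On polynomials of bounded degree,*
$$\|\Lambda^{-a/2}\mathcal H\Lambda^{-b/2}\|^2\lesssim\sup_{E',p}\sum_{p_I=p_J=p}\frac{|h(I,J)|^2}{[E'+\omega_I]^a[E'+\omega_J]^b}.$$

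*Proof.* Let $e$ run over the normalized monomials, with $\mathcal L_0e=-i\omega_ee$. Then
$$\langle F',\Lambda^{-a/2}\mathcal H\Lambda^{-b/2}F\rangle=\sum_{e,p}\ \sum_{p_I=p_J=p}\frac{h(I,J)\,\langle\partial^IF',e\rangle\langle e,\partial^JF\rangle}{[E+\omega_e+\omega_I]^{a/2}[E+\omega_e+\omega_J]^{b/2}}.$$
Apply Cauchy–Schwarz in $(I,J)$ and then in $(e,p)$. Conclude with $\sum_J\|\partial^JF\|^2\le(\deg F)^{|J|}\|F\|^2$. ∎

### 5.1. The kernels

Write $\mathcal A_i=\sum h_i(I,J)y^I\partial^J$, with $|I|=i$ and $|J|=4-i$, and $\mathcal S=\sum h_{\mathcal S}(J)\partial^J$. We claim that
$$|h_i(I,J)|^2\lesssim L^{-2}w(I)w(J),\qquad|h_{\mathcal S}(J)|^2\lesssim L^{-2}w^J.\tag{5.1}$$
If $i=2$ and $\zeta_J=0$, the first bound holds with the extra factor $\min(1,|p_J|)^2$.

To see this, pass to the variables $y$. A factor $z_l$ contributes $\langle k_l\rangle^{-s'}$, and a factor $d_l$ contributes $\langle k_l\rangle^{s'}$. A factor $n_ld_l$ contributes $O(\langle k_l\rangle^{-s'}w(k_l)^{1/2})$. On $\Gamma_4$, the quantity
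$$\langle k_4\rangle^{s'}\prod_{l\le3}\langle k_l\rangle^{-s'}$$
is bounded by a constant times the product of $\langle k_l\rangle^{-s'}$ over the two smallest of the first three legs. This gives the bounds on $h_i$. The extra factor comes from $|n_3-n_4|\lesssim\min(1,|k_3-k_4|)(n_3+n_4)$. The bound on $h_{\mathcal S}$ follows from $|b_f|\lesssim(K_1K_2)^{s'}$.

Since $\sum w\lesssim L$, we have $\sum|h_{\mathcal S}|^2\lesssim L$. Lemma 5.1 with $a=b=0$ gives $\|\mathcal S\|\lesssim L^{1/2}$ and $\|\mathcal A\|\lesssim1$. As $\mathfrak a\le1$, the operators $e^{\pm\alpha\mathcal S}$ are bounded. This proves (1).

Next we combine Lemma 5.1 with Proposition 2.6.

- By (iii), $\|\Lambda^{-1/2}\mathcal A_3\|+\|\mathcal A_1\Lambda^{-1/2}\|\lessapprox1$.
- For the part of $\mathcal A_2$ with $\zeta_J=0$, apply (i) to both $I$ and $J$. The extra factor gives $\|\Lambda^{-1/2}\mathcal A_2\Lambda^{-1/2}\|\lessapprox1$ for this part.
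- For the rest of $\mathcal A_2$, applying (ii) twice bounds the same norm by $CL^{1/2}$.
- Fixing one leg and applying (iii) to the others gives $\|\mathcal S\Lambda^{-1/2}\|\lessapprox L^{1/2}$.

Together with (2.9), the first three bounds give
$$\|\mathcal AF\|_-\lessapprox L^{1/2}\|F\|_+.\tag{5.2}$$

### 5.2. The commutators

The operator $[\mathcal S,\mathcal A_i]$ is a sum of terms in which $c$ derivatives of $\mathcal S$ fall on $y^I$, with $1\le c\le i$. Up to a constant, such a term is $\sum h\,y^{I'}\partial^J\partial^{J'}$, where
$$h(I';J,J')=\sum_{|C|=c}h_i\big((I',C),J\big)\,h_{\mathcal S}(C,J').$$

**The case $c<i$.** The tuples $I',C,J$ are nonempty, so one is a pair and two are single legs. If $p_{I'}$ and $p_C$ are fixed, only one wave number remains free, and (5.1) gives $\sum|h_i|^2\lesssim L^{-1}$. Since $J'$ determines $p_C$, Cauchy–Schwarz gives, for fixed $p_{I'}$,
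$$\sum|h|^2\lesssim L^{-1}\sum|h_{\mathcal S}|^2\lesssim1.$$
Let $\mathcal B$ be the sum of all these terms. Then $\|\mathcal B\|\lesssim1$.

**The case $c=i=3$.** The term is a linear combination of the operators $\partial_{u_k}\partial_{\bar u_k}$, so it is even. It is also odd, since $\mathcal S$ is even and $\mathcal A_3$ is odd. Hence it vanishes.

**The case $c=i=2$.** Call the term $\mathcal C_4$. By Cauchy–Schwarz in $C$,
$$|h(J,J')|^2\lesssim L^{-2}w(J)w^{J'}.\tag{5.3}$$
Fix one leg of $J'$ and apply (iii) to the other three legs. This gives $\|\mathcal C_4\Lambda^{-1/2}\|\lessapprox L^{1/2}$.

**The case $c=i=1$.** The term is $\mathcal C_6=[\mathcal S,\mathcal A_1]$. Here $J'$ determines $C$, and
$$|h(J,J')|^2\lesssim L^{-4}w(J)w^{J'}.\tag{5.4}$$
Apply (iii) to $J$ and then sum over $J'$. This gives $\|\mathcal C_6\Lambda^{-1/2}\|\lessapprox L^{1/2}$, and (3) is proved.

Since $\mathcal C$ commutes with $\mathcal S$,
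$$\mathcal W=\alpha\mathcal A+\alpha^2(\mathcal B+\mathcal C)+\frac{\alpha^3}2[\mathcal S,\mathcal B]+\frac{\alpha^4}6[\mathcal S,[\mathcal S,\mathcal B]].$$
The last two terms have norm $O(|\alpha|^3L^{1/2})$. Now (2) follows from (5.2), (3) and (2.9). Part (4) follows because $(\mathcal AF)(0)=(\mathcal BF)(0)=0$. ∎

## 6. Stage 2: Passing the kinetic time

We work in the setting of Theorem 1.2 and prove Proposition 2.4.

**Lemma 6.1.** *There is a real polynomial $B$, of degree bounded independently of $L$ and $M$, such that $Z=\mathcal L(Q+B)$ satisfies*
$$\|B\|_{L^2(\mu)}\lessapprox\mathfrak a,\qquad\|Z\|_{L^2(\mu)}\lessapprox\alpha^2L^{-\beta+\epsilon/4}.$$

*Proof.* Let $\eta=L^{-1-2\beta+\epsilon/2}$. Then $L^{-4/3}\le\eta\le L^{-1}$ and $\mathfrak a/(L\eta)\le L^{-\epsilon/2}$. Put $\|F\|_{\eta,\pm}=\|(\eta+|\mathcal L_0|)^{\pm1/2}F\|$. Since $\eta+|\mathcal L_0|\ge L\eta(L^{-1}+|\mathcal L_0|)$, Proposition 2.3(2) gives
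$$\|\mathcal WF\|_{\eta,-}\lessapprox L^{-\epsilon/2}\|F\|_{\eta,+}.\tag{6.1}$$

By (2.8), the squared coefficients of $G_f$ and $F_f$ in the variables $y$ are
$$O\big(L^{2-m}K_1^{-\sigma}(K_3\cdots K_m)^{-2s'}\big).$$
This gives $\|G_f\|^2\lesssim L$. Proposition 2.6(iv), summed over dyadic sizes of $\omega_J$, gives $\|\mathcal A_3G_f\|_{\eta,-}^2\lessapprox L$. By (P) and (2.1),
$$\|\mathcal A_2G_f\|^2_{\eta,-}\lesssim L^{-2}\sum_{pq\ne0}\frac{K_1^{-\sigma}(K_3K_4)^{-2}}{\min(1,|p|)\min(1,|q|)}\lessapprox L.$$
For the last step, note that the numerator is integrable in $(k,p,q)$ and is comparable to a constant on each unit cube. The singular factor has lattice average $O(\log^2L)$ on each such cube. Thus $\|F_f\|_{\eta,-}\lessapprox L^{1/2}$.

Let $R=(\eta-\mathcal L_0)^{-1}$, so that $\|RF\|_{\eta,+}\le\sqrt2\|F\|_{\eta,-}$. Set $P=\sum_{j=0}^NR(\mathcal WR)^jF_f$. Then
$$F_f+(\mathcal L_0+\mathcal W)P=\eta P+(\mathcal WR)^{N+1}F_f.$$
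By (6.1), $\|P\|\lessapprox(L/\eta)^{1/2}$. By (6.1) and Proposition 2.3(1), the last term has norm $\lessapprox L^{-N\epsilon/2}(L/\eta)^{1/2}$. Fix $N\ge4/\epsilon$. The right side then has norm $\lessapprox(L\eta)^{1/2}=L^{-\beta+\epsilon/4}$.

Take $B=\operatorname{Re}U^{-1}(\alpha G_f+\alpha^2P)$. Its $L^2(\mu)$ norm is $\lessapprox\mathfrak a+\mathfrak a^2(L\eta)^{-1/2}\lesssim\mathfrak a$. Since $U^{-1}Q-Q$ is constant, (2.5) and (2.6) give the bound on $Z$. ∎

*Proof of Proposition 2.4.* We drop $M$ from the notation and treat $t\ge0$; negative times are the same. Note that $\ell\le1$ for large $L$. Let $\tau$ be the first time at which $|D_t|=\ell$. The flow preserves Lebesgue measure, and $\mu$ has density proportional to $e^{-Q}$. Hence
$$\mathbb E\big[\mathbf 1_{t\le\tau}F(\Phi_tu)\big]\le e\,\mathbb EF\qquad\text{for all }F\ge0.\tag{6.2}$$

Fix $s_1\in(s-\frac\sigma2,s-\frac12)$. Since $\mathbb E\exp(c\|u\|^2_{H^{s_1}})\le e^{CL}$, we have $\mu(\|u\|_{H^{s_1}}>L)\le e^{-L}$.

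Suppose $\|u\|_{H^{s_1}}\le L$ and $|t|\le h:=L^{-C_0}$. Local theory gives $\|\Phi_tu\|_{H^{s_1}}\le2L$ and $\|\Phi_tu-\Phi_0u\|_X\lesssim L^3|t|^c$. If $C_0$ is large, (2.3) then gives $|D_t(u)|<\ell/4$.

A polynomial $F$ of degree $m$ satisfies the hypercontractive bound $\|F\|_{L^p(\mu)}\le p^{m/2}\|F\|_{L^2(\mu)}$ for $p\geq 2$ [12]. By (6.2) and Minkowski's inequality,
$$\Big\|\int_0^{\tau\wedge T'}|Z(\Phi_tu)|\,dt\Big\|_{L^p(\mu)}\le eT'\|Z\|_{L^p(\mu)}.$$
By Lemma 6.1, $\ell\ge L^{\epsilon/2}(\|B\|_{L^2}+T'\|Z\|_{L^2})$. Apply Chebyshev's inequality with $p$ a small power of $L$, and use (6.2) with a union bound. Outside an event of probability $e^{-L^c}$, both of the following hold:

- $\int_0^{\tau\wedge T'}|Z(\Phi_tu)|\,dt\le\ell/4$;
- $|B(\Phi_tu)|\le\ell/4$ and $\|\Phi_tu\|_{H^{s_1}}\le L$ for every $t\in h\mathbb Z\cap[0,\tau\wedge T']$.

Suppose these hold and $\tau\le T'$. Let $t$ be the last grid time not exceeding $\tau$. The identity $D_t=B-B\circ\Phi_t+\int_0^tZ\circ\Phi_{t'}\,dt'$ gives $|D_t|\le3\ell/4$. Also $|D_\tau-D_t|=|D_{\tau-t}\circ\Phi_t|<\ell/4$. This contradicts $|D_\tau|=\ell$. ∎

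## 7. The six-wave term

We work in the setting of Theorem 1.3, so $L\le T_{\rm kin}$. By Proposition 2.4, the event $\mathcal G=\{\sup_{|t|\le L}|D_t^M|\le1\}$ has probability at least $1-e^{-L^c}$.

For invariant $F$, define $\mathbf E_t[F]=\mathbb E[\mathbf 1_{\mathcal G}\,(U^{-1}F)(\Phi_t^Mu)]$. By (2.4), (2.5) and the argument for (6.2), for $0\le t\le L$,
$$\partial_t\mathbf E_t[F]=\mathbf E_t[(\mathcal L_0+\mathcal W)F],\qquad|\mathbf E_t[F]|\lesssim\|F\|,\qquad\mathbf E_0[F]=(e^{-\alpha\mathcal S}F)(0)+O(e^{-L^c/2}\|F\|).\tag{7.1}$$
Set
$$\mathcal I_\tau(F)=\int_0^\tau(\tau-t')\,(\mathcal Ce^{t'\mathcal L_0}F)(0)\,dt'.$$

**Lemma 7.1.** *Let $F=G_\psi$ or $F=F_\psi$, let $1\le t\le L$, and let $0\le\tau\le t$. Then $|\mathcal I_\tau(F)|\lessapprox tL$, and*
$$\int_0^\tau\mathbf E_{t'}[F]\,dt'=\alpha^2\mathcal I_\tau(F)+O^*\big(|\alpha|L+\mathfrak a\,\alpha^2tL\big).$$

*Proof.* By (2.8), the squared coefficients of $F$ in the variables $y$ are $O(L^{2-m}w^J)$. So $\|F\|\lesssim L^{1/2}$. Applying (iii) to three of the legs gives $\|F\|_-\lessapprox L^{1/2}$, uniformly in $E$.

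Define
$$P_0(\tau)=\int_0^\tau e^{t'\mathcal L_0}F\,dt',\qquad P_{j+1}(\tau)=\int_0^\tau e^{(\tau-t')\mathcal L_0}\mathcal WP_j(t')\,dt',\qquad P=\sum_{j\le N}P_j.$$
Then $\partial_\tau P=F+(\mathcal L_0+\mathcal W)P-\mathcal WP_N$. Integrating the derivative of $t'\mapsto\mathbf E_{t'}[P(\tau-t')]$ gives
$$\int_0^\tau\mathbf E_{t'}[F]\,dt'=\mathbf E_0[P(\tau)]+\int_0^\tau\mathbf E_{t'}[\mathcal WP_N(\tau-t')]\,dt'.\tag{7.2}$$

Let $\xi=t^{-1}+iE$ and $R_\xi=(\xi-\mathcal L_0)^{-1}$. Laplace inversion gives
$$P_j(\tau)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{\xi\tau}}\xi\,Y_j\,dE,\qquad Y_j=R_\xi(\mathcal WR_\xi)^jF.$$
Since $t\le L$, Proposition 2.3(2) gives $\|Y_j\|_+\lessapprox\mathfrak a^jL^{1/2}$. Also $\|R_\xi\|\le t$ and $\int\|R_\xi F\|^2dE=\pi t\|F\|^2$. So the region $|E|\ge L^{C_N}$ contributes $O(L^{-10})$ in norm. On the remaining region, $\int|\xi|^{-1}dE\lessapprox1$.

It follows that $\|P_j\|\lessapprox\mathfrak a^jL+L^{-10}$. For large fixed $N$, the last term of (7.2) is therefore negligible. By (7.1), it remains to evaluate $(e^{-\alpha\mathcal S}P(\tau))(0)$. By Proposition 2.3(1) and (3),
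$$|((e^{-\alpha\mathcal S}-1)P(\tau))(0)|\lesssim|\alpha|\,\|\mathcal SP(\tau)\|\lessapprox|\alpha|L.$$
Next, $Y_0(0)=0$, and $Y_j(0)=\xi^{-1}(\mathcal WY_{j-1})(0)$ for $j\ge1$. Parts (3) and (4) give
$$\sum_{j\le N}Y_j(0)=\xi^{-1}\big(\alpha^2(\mathcal CR_\xi F)(0)+O^*(\mathfrak a\alpha^2L)\big),\qquad|(\mathcal CR_\xi F)(0)|\lessapprox L.$$
Finally, $\int|\xi|^{-2}dE=\pi t$, and $\xi^{-2}(\mathcal CR_\xi F)(0)$ is the Laplace transform of $\mathcal I_\tau(F)$. ∎

**Lemma 7.2.** *The limit $\mathcal I_\tau=\lim_{M\to\infty}\operatorname{Re}\mathcal I_\tau(F_\psi)$ exists and is $O(\tau^2L)$. Moreover $\mathcal I_\tau/(\tau L)\to\mathcal K_6(\psi)$ as $\tau\to\infty$, uniformly in $L\ge\tau$.*

*Proof.* The coefficients of $\mathcal C$ and $F_\psi$ are purely imaginary. By (5.3) and (5.4), the coefficient of $d^I$ in $\mathcal C_m$ is $O(L^{1-m/2}\prod\langle k_l\rangle^{-s'})$. With (2.8), dominated convergence gives
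$$\frac{\mathcal I_\tau}{\tau L}=\sum_{m=4,6}L^{1-m}\sum_{I\in\Gamma_m}B_m(I)\,\frac{1-\cos\tau\omega_I}{\tau\omega_I^2},\qquad|B_m(I)|\lesssim\prod_l\langle k_l\rangle^{-6}.$$
Here $B_m(I)$ is $m!\,L^{m-2}$ times the product of the symmetrized coefficients of $d^{\bar I}$ in $\mathcal C$ and of $z^I$ in $F_\psi$. This proves the first assertion.

*The quartic part.* By (P), the symmetrized coefficient of $\mathcal A_2G_\psi$ vanishes when $pq=0$. By (2.7) and Lemma 2.1, it is Hölder continuous on unit balls with constant $O(K_1/L)$. Put $\rho=\min(1,|p|)\min(1,|q|)$. Then $|B_4|\lesssim\rho^{c_1/2}\prod\langle k_l\rangle^{-6}$. By (2.1),
$$\frac{1-\cos\tau\omega_I}{\tau\omega_I^2}\lesssim\tau^{-c_1/4}|\omega_I|^{-1-c_1/4}\lesssim\tau^{-c_1/4}K_4^2\,\rho^{-1-c_1/4}.$$
The singularity $\rho^{-1+c_1/4}$ is locally summable, so the quartic part is $O(\tau^{-c_1/4})$.

*The sextic coefficient.* Symmetrizing gives $\mathcal A_1=\frac{2i}{3L}\sum_{(j,J)\in\Gamma_4}z_j\,n^Jf_Jd^J$. Hence
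$$\mathcal C_6=-\frac{4i}{9L^2}\sum_{\substack{I=(J,J')\in\Gamma_6\\|\zeta_{J'}|=1}}n^I\,n(k_*)\,f_J\,b_f(J')\,d^I,$$
where $k_*$ is the wave number that completes both triples. In particular, $B_6$ is continuous and independent of $L$.

Suppose that $\omega_I=0$, and that the wave numbers of the positive legs are not a permutation of those of the negative legs. There are nine splittings with $\zeta_{J'}=1$. For each of them, $\Omega(J)=-\Omega(J')$, and this number is nonzero by (2.1). Therefore
$$b_\psi(J')-b_\psi(J)=\frac{\psi_I}{\Omega(J')},\qquad f_Jb_f(J')+f_{J'}b_f(J)=-\frac{f(k_*)f_I}{\Omega(J')}.$$
Average over the twenty choices of three legs. The symmetrized coefficients of $z^I$ in $F_\psi$ and of $d^I$ in $\mathcal C_6$ are
$$\frac i{45L^2}\,\mathcal T\psi_I\qquad\text{and}\qquad\frac i{45L^2}\,\mathcal Tn^If_I.$$
The second changes sign under $I\mapsto\bar I$. There are twenty sign patterns, so we may restrict to alternating signs and replace $B_6$ by $B=20B_6$. At the points considered,
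$$B=\frac{20\cdot720}{45^2}\,\mathcal T^2\psi_If_In^I=\frac{64}9\,\mathcal T^2\psi_If_In^I.\tag{7.3}$$

*The continuum limit.* Let $\mathfrak m$ be the positive measure with mass $L^{-5}(1-\cos\tau\omega_I)/(\tau\omega_I^2)$ at each lattice point. Let $\mathfrak m'$ be its continuum version, with $L^{-5}\sum$ replaced by $(2\pi)^{-5}\int$. We use (4.1), (4.2) and
$$\frac{1-\cos\tau x}{\tau x^2}=\int_0^\tau\Big(1-\frac{t'}\tau\Big)\cos(t'x)\,dt'.$$
For $t'\le\tau\le L$, four factors (4.2) give the integrable bound $\langle t'\rangle^{-2}$. The same bounds hold for the continuum integrals, by letting $L\to\infty$. We obtain three facts.

- The integrals of $\prod\chi(k_l)$ against $\mathfrak m$ and $\mathfrak m'$ are $O(1)$.
- On a fixed product of bounded intervals, $\mathfrak m-\mathfrak m'\to0$, by Riemann sums and dominated convergence in $t'$.
- A cube of side $h$ in a fixed compact set has $\mathfrak m'$-measure $\lesssim h\int_0^\infty\min(h,t'^{-1/2})^4dt'\lesssim h^3$.

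Approximating $B$ by step functions, the first two facts give $\int B\,d(\mathfrak m-\mathfrak m')\to0$. By the third, the $h$-neighbourhood of the diagonal $k_1=\dots=k_6$ has measure $O(h^2)$ in any compact set.

Off the diagonal, $\omega_I$ is $C^1$ with nonzero gradient. There the coarea formula gives $\mathfrak m'\to\pi(2\pi)^{-5}\boldsymbol\delta(\omega_I)\,dk$. The points excluded from (7.3) lie in finitely many three-dimensional planes, which are null for this measure. Since $\frac{64}9\pi(2\pi)^{-5}=\frac2{9\pi^4}$, the lemma follows. ∎

## 8. Conserved quantities for the NLS

We prove Proposition 2.5. In this section $X=H^{s-1}$, $q=|\alpha|^{1/2}u$, $\iota=\operatorname{sgn}\alpha$, and $\kappa=\operatorname{Re}\lambda>0$.

### 8.1. The Riccati equation

Suppose that $\iota=1$ or $\|q\|_\infty\le\kappa/4$. Consider
$$r_x=-\lambda r+q-\iota\bar qr^2.\tag{8.1}$$
On $|r|=1$ we have $\partial_x|r|^2<0$. So the period map is a Möbius transformation that takes the closed unit disc into the open disc. Hence (8.1) has a unique periodic solution with $|r|<1$. It is analytic in $\lambda$, and smooth and odd in $q$. Put
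$$m(\lambda)=|\alpha|^{-1}\int_{\mathbb T_L}\bar qr\,dx.$$

We use two classical facts about the NLS [8].

First, the Floquet multipliers of the Zakharov–Shabat system $\varphi_1'=\iota\bar q\varphi_2$, $\varphi_2'=q\varphi_1-\lambda\varphi_2$ are conserved. Taking $r=\varphi_2/\varphi_1$ shows that $e^{\alpha m}$ is one of them. By continuity in time, $m(\lambda)$ is conserved.

Second, (8.1) has the formal solution $\sum_{j\ge0}r_j\lambda^{-j-1}$, where
$$r_0=q,\qquad r_{j+1}=-\partial_xr_j-\iota\bar q\sum_{a+b=j-1}r_ar_b.$$
The quantities $H_j=i^j|\alpha|^{-1}\int\bar qr_j$ are real and conserved.

The quadratic part of $H_j$ is $\sum k^j|u_k|^2$. Give $q^{(j)}$ and $\bar q^{(j)}$ the *weight* $j+1$. Then every monomial of $r_j$ has weight $j+1$.

We also use the Gagliardo–Nirenberg inequality [22]
$$\|q^{(j)}\|_{L^{(2l+2)/(j+1)}}\lesssim\|q^{(l)}\|_{L^2}^{j/l}\|q\|_{L^{2l+2}}^{1-j/l},\qquad0\le j\le l.\tag{8.2}$$
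Its constant is independent of the period. To see this, apply the inequality on $\mathbb R$ to $q$ times a cutoff, and let the width of the cutoff tend to infinity.

Bounds of Sobolev norms by the defocusing Hamiltonians are known; see Korotyaev [23]. We need the following form, which is uniform in $L$.

**Lemma 8.1.** *Let $\alpha>0$ and let $u$ be smooth. There is a positive measure $\nu$ with*
$$m(\lambda)=\int\frac{d\nu(k)}{\lambda+ik},\qquad H_j=\int k^j\,d\nu.$$
*For $l\ge1$, we have $H_{2l}\gtrsim\|u^{(l)}\|_{L^2}^2+\alpha^l\|u\|_{L^{2l+2}}^{2l+2}$.*

*Proof.* Let $r=r(\lambda)$ and $\tilde r=\overline{r(\lambda')}$. By (8.1),
$$(r\tilde r)_x=-(\lambda+\bar\lambda')r\tilde r+(1-r\tilde r)(\bar qr+q\tilde r).$$
Dividing by $1-r\tilde r$ and integrating gives
$$m(\lambda)+\overline{m(\lambda')}=\frac{\lambda+\bar\lambda'}\alpha\sum_{d\ge1}\int r^d\tilde r^d.\tag{8.3}$$
In particular, $\operatorname{Re}m\ge0$.

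As $\lambda\to+\infty$, the formal series is asymptotic to $r$. Indeed, the difference between $r$ and a truncation of the series solves a linear equation with damping $\lambda+O(1)$ and forcing of the order of the truncation.

The Hamburger–Nevanlinna theorem [1, Theorem 3.2.1] states the following. If $F$ is analytic with $\operatorname{Im}F\ge0$ on the upper half-plane, and $F(z)\sim-\sum s_jz^{-j-1}$ along the imaginary axis with real $s_j$, then $F(z)=\int(k-z)^{-1}d\nu$ for a positive measure with moments $s_j$. Applying it to $F(z)=im(-iz)$ gives $\nu$.

The derivation of (8.3) also applies to formal series. Let $(r^d)_a$ be the coefficient of $\lambda^{-a-1}$ in $r^d$, and put $c_{ab}=\alpha^{-1}\sum_d\int(r^d)_a\overline{(r^d)_b}$. Comparing coefficients gives $c_{a0}=i^{-a}H_a$ and $c_{a+1,b}=-c_{a,b+1}$. Hence $H_{2l}=c_{ll}$ is a sum of squares. Keeping the terms $d=1$ and $d=l+1$,
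$$\alpha H_{2l}\ge\|r_l\|_{L^2}^2+\|q\|_{L^{2l+2}}^{2l+2}.$$
Each monomial of $r_l-(-1)^lq^{(l)}$ has weight $l+1$ and at most $l-2$ derivatives. By Hölder's inequality, (8.2) and Young's inequality, its $L^2$ norm is at most $\theta\|q^{(l)}\|_{L^2}+C_\theta\|q\|_{L^{2l+2}}^{l+1}$. The lemma follows. ∎

**Lemma 8.2.** *Let $\kappa\le1$, and let $\mathcal M(q)=\int\bar qr$. For either sign, the fourth real derivative of $\mathcal M$ satisfies*
$$|D^4\mathcal M(q)[q_1,\dots,q_4]|\lesssim\kappa^{-C}\int(1+q^\sharp)^{11}q_1^\sharp q_2^\sharp q_3^\sharp q_4^\sharp.$$

*Proof.* We first claim that, for $y\le x$,
$$\Big|\exp\Big(-\int_y^x(\lambda+2\iota\bar qr)\Big)\Big|\lesssim\kappa^{-1}(1+q^\sharp(y))\,e^{-\kappa(x-y)/2}.\tag{8.4}$$
For $\iota=-1$, this follows from $|2\bar qr|\le\kappa/2$. For $\iota=1$, the function $\rho=1-|r|^2$ satisfies $\rho_x=2\kappa(1-\rho)-2\rho\operatorname{Re}(\bar qr)$. Hence $2\operatorname{Re}(\bar qr)\ge-\partial_x\log\rho$, and the left side of (8.4) is at most $e^{-\kappa(x-y)}/\rho(y)$. Also $\rho_x\ge2\kappa-2(1+|q|)\rho$. Integrating this over $[y-1,y]$ gives $\rho(y)\gtrsim\kappa/(1+q^\sharp(y))$, which proves the claim.

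Every function $g$ satisfies $g^\sharp(y)\le2\langle x-y\rangle g^\sharp(x)$. Suppose a periodic forcing is bounded by a product of such functions and a power of $1+q^\sharp$. By (8.4), applying $(\partial_x+\lambda+2\iota\bar qr)^{-1}$ multiplies this bound by at most $C\kappa^{-C}(1+q^\sharp)$.

Differentiate (8.1) $a$ times in $q$. For $a=1$, the forcing is $q_1-\iota\bar q_1r^2$. For $a\ge2$, it is a sum of terms $\bar q_lD^{a-1}(r^2)$ and $\bar q\,D^br\,D^{a-b}r$ with $0<b<a$. Induction gives
$$|D^ar[q_1,\dots,q_a]|\lesssim\kappa^{-C}(1+q^\sharp)^{3a-2}q_1^\sharp\cdots q_a^\sharp.$$
The lemma follows from the Leibniz rule. ∎

### 8.2. Proof of Proposition 2.5

**Construction.** Write $\phi=\sum_{j\le2s}c_jk^j+\phi_0$, with $\phi_0$ Schwartz. The Cauchy–Pompeiu formula for an almost analytic extension of $\phi_0$ (the Helffer–Sjöstrand formula [24]) gives
$$\phi_0(k)=\operatorname{Re}\iint_{0<\kappa<1}\frac{\Psi(\lambda)}{\lambda+ik}\,dA(\lambda),\qquad\iint|\Psi|\,\kappa^{-N}dA<\infty,$$
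with $N$ as large as we wish. Let $\kappa_0=0$ if $\alpha>0$, and $\kappa_0=12\delta$ if $\alpha<0$. Define $V_\phi$ by
$$N_\phi+V_\phi=\sum_jc_jH_j+\operatorname{Re}\iint_{\kappa_0<\kappa<1}\Psi(\lambda)m(\lambda)\,dA(\lambda).$$
The right side is conserved. The function $V_\phi$ has three parts.

1. A sum of integrals of monomials in $q,\bar q$ and their derivatives, divided by $|\alpha|$. Each has at least four factors and weight at most $2s+2$. After integrating by parts, no factor has more than $s-1$ derivatives.
2. The integral against $\Psi$ of $|\alpha|^{-1}\mathcal M_{\ge4}$, where $\mathcal M_{\ge4}$ is $\mathcal M$ minus its quadratic part.
3. If $\alpha<0$, a quadratic form with symbol $O(\delta^{N-1})=O(|\alpha|)$.

Each part is continuous on $3\mathcal U$ and of polynomial growth. The third satisfies (2.10) by Cauchy–Schwarz.

**The bounds (2.10).** Put $W=|\alpha|^{1/2}v$ and $\mathfrak g=|\alpha|^{1/2}g_*$. Define
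$$Y=\sum_{j<s}\Big(|W^{(j)}|^2+|W^{(j)}|^{\frac{2s+2}{j+1}}\Big)+(W^\sharp)^2+(W^\sharp)^{2s+1}.$$
For $p\ge2$, we have $\int(W^\sharp)^p\lesssim\int(|W|^p+|W|^{p-1}|W'|)$. Together with (8.2), this gives $\int Y\lesssim|\alpha|\mathcal E(v)$.

Since $\mathcal M$ is even,
$$D^2\mathcal M_{\ge4}(q)=\int_0^1(1-a)\,D^4\mathcal M(aq)[q,q,\cdot,\cdot]\,da.$$
The mixed difference in (2.10) is the average of the second derivative, in the directions $(g,v)$, over the parallelogram spanned by $g$ and $v$. We use Lemma 8.2 for the second part of $V_\phi$, and we expand the first part directly. Their mixed differences are bounded by a finite sum of terms
$$C|\alpha|^{-1}\int\mathfrak g^{\,a}\,\Pi,\qquad a\ge1,\quad b\ge1,\quad a+b\ge4.$$
Here $\Pi$ is either a product of $b$ factors $|W^{(j)}|$, with $j<s$ and total weight at most $2s+1$, or $\Pi=(W^\sharp)^b$ with $b\le14$.

In both cases $\Pi\le Y^{b/2}$, and $\Pi\le Y^{1-1/(2s+2)}$ where $Y\ge1$. Thus $\Pi\le Y^{1/2}$ if $b=1$, in which case $a\ge3$. If $b\ge2$, then $\Pi\le Y^{1-1/(2s+2)}$ everywhere. Young's inequality gives
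$$\mathfrak g^{\,a}\Pi\le\theta Y+C_\theta\,\mathfrak g^{\,a'}\le\theta Y+C_\theta|\alpha|^3g_*^{a'},\qquad\text{with }a'\ge6.$$
This proves the first bound in (2.10). The second follows from the same expansion with $a=0$. There $b\ge4$, and either the weight is at most $2s+2$ or $\Pi=(W^\sharp)^b$ with $b\le15$. In both cases $\Pi\le Y$.

**Coercivity.** If $\alpha>0$ and $v$ is smooth, Lemma 8.1 gives
$$Q(v)+V_f(v)=\int f\,d\nu\gtrsim H_0(v)+H_{2s}(v)\gtrsim\mathcal E(v).$$
This extends to $H^s$ by continuity.

If $\alpha<0$, then $\|W\|_\infty\le2\delta$, so $\mathcal E(v)\lesssim Q(v)$. The second and third parts of $V_f(v)$ are $O(\delta^2\|v\|^2_{H^1})$. For a monomial $\prod_l W^{(j_l)}$ in the first part, we have $\sum j_l\le2s-2$. Choose exponents with $j_l/(2s)\le1/p_l\le1/2$ and $\sum1/p_l=1$. The Gagliardo–Nirenberg inequality gives
$$\|W^{(j_l)}\|_{L^{p_l}}\lesssim\|W\|_\infty^{1-2/p_l}\|W\|_{H^s}^{2/p_l}.$$
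So this part is also $O(\delta^2Q(v))$. ∎

## 9. Proof of the main theorems

We use Talagrand's inequality for a product of Gaussians [26]. In our normalization it states the following. If $\operatorname{Ent}(\nu)<\infty$, there is a coupling with $g\sim\mu$, $g+v\sim\nu$, and
$$\mathbb EQ(v)\le\operatorname{Ent}(\nu).\tag{9.1}$$
By (DAT), we also have $\mathbb E\int g_*^C\lesssim L$.

For the NLS, and for trajectories that stay in $\mathcal U$,
$$D_t(u)=V_f(u)-V_f(\Phi_tu).\tag{9.2}$$
This holds for smooth data by Proposition 2.5, and for data in $X$ by continuity. The conservation of $N_\psi+V_\psi$ extends in the same way.

*Proof of Theorem 1.1(a).* By Lemma 8.1, $\|u(t)\|_X^2$ is controlled by the conserved quantity $H_0+H_{2s-2}$. So all moments of $\|u(t)\|_X$ are finite. By Lemma 2.2 and (9.2), $\operatorname{Ent}(\mu_t)=\int D_t\,d\mu$ is finite. Take the coupling (9.1) for $\mu_t$. Then $\mathbb E\mathcal E(v)<\infty$, and
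$$\mathbb EQ(v)\le\operatorname{Ent}(\mu_t)=\mathbb E[V_f(g)-V_f(g+v)].\tag{9.3}$$
Add $\mathbb EV_f(v)$ to both sides. Proposition 2.5 gives
$$c\,\mathbb E\mathcal E(v)\le\mathbb E[V_f(g)+V_f(v)-V_f(g+v)]\le\theta\,\mathbb E\mathcal E(v)+C_\theta\alpha^2L.$$
Taking $\theta=c/2$ yields $\mathbb E\mathcal E(v)\lesssim\alpha^2L$.

By (2.10), it follows that $\mathbb E|V_\phi(g+v)-V_\phi(g)|\lesssim\alpha^2L$. For $\phi=f$, this gives the entropy bound by (9.3). For $\phi=\psi$, it gives the bound on $\mathcal N_\psi$, because $N_\psi+V_\psi$ is conserved. Finally,
$$\big|\mathbb E|u_k(t)|^2-n(k)\big|\le2\big(n(k)\,\mathbb E|v_k|^2\big)^{1/2}+\mathbb E|v_k|^2.\tag{9.4}$$
Summing over $k$ with Cauchy–Schwarz completes (1.1). ∎

*Proof of Theorem 1.1(b).* Let $R=\delta|\alpha|^{-1/2}$, so that $R^2=|\alpha|^{-1+\epsilon/2}\gg\alpha^2L$. Gaussian tail bounds on unit intervals give
$$\mu(\|u\|_\infty\ge R/2)\le CLe^{-cR^2}\le e^{-c_0R^2}.\tag{9.5}$$

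Let $\mu'=\mu(\cdot\,|\,\mathcal U)$, and let $\nu$ be a law on $\mathcal U$ with finite entropy. Gluing two couplings (9.1) gives $g\sim\mu'$ and $g+v\sim\nu$ with $\mathbb EQ(v)\le2\operatorname{Ent}(\nu)+\alpha^2$. Proposition 2.5, with $\theta$ and $\delta$ small, gives
$$\Big|\int V_f\,d(\nu-\mu')\Big|\le\tfrac13\operatorname{Ent}(\nu)+C\alpha^2L.\tag{9.6}$$
The same bound holds for $V_\psi$, with a constant in place of $\frac13$.

Let $A$ be a bounded subset of $X$ of positive measure, whose trajectories stay in $\mathcal U$ between times $0$ and $t$. Let $\nu_t$ be the law of $u(t)$ conditioned on $u(0)\in A$. By Lemma 2.2 and (9.2), its entropy is finite, and
$$\operatorname{Ent}(\nu_t)+\int V_f\,d\nu_t=\operatorname{Ent}(\nu_0)+\int V_f\,d\nu_0.$$
Applying (9.6) to $\nu_0$ and $\nu_t$ gives
$$\operatorname{Ent}(\nu_t)\le2\log\frac1{\mu(A)}+C\alpha^2L.\tag{9.7}$$

We now show that solutions rarely leave $\mathcal U$. Discard the data outside $\mathcal U$ and those with $\|u\|_X>|\alpha|^{-2}$. These have measure at most $2e^{-c_0R^2}$. For the remaining data, conservation of mass and energy bounds $\|u(t)\|_{H^1}+\|\partial_tu(t)\|_{H^{-1}}$ by $|\alpha|^{-C}$ at all times. By interpolation, $\|u(t)\|_\infty$ changes by at most $1$ over a time step $h=|\alpha|^{C'}$.

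If such a solution leaves $\mathcal U$, there is an earlier $t\in h\mathbb Z$ such that it stays in $\mathcal U$ up to time $t$ and $\|u(t)\|_\infty\ge R/2$. Let $A_t$ be this event. If it has positive measure, the corresponding law $\nu_t$ is carried by the set in (9.5), so $\operatorname{Ent}(\nu_t)\ge c_0R^2$. By (9.7), $\mu(A_t)\le e^{-c_0R^2/4}$.

Take a union over the grid times with $|t|\le\exp(|\alpha|^{-1+\epsilon})$. We obtain a bounded set $A$ with $\mu(A^c)\le e^{-cR^2}$, whose trajectories stay in $\mathcal U$ on this whole interval. For this set, (9.7) is the asserted entropy bound.

The bounds (1.1) for the conditioned law follow from (9.1), (9.4), and (9.6) for $V_\psi$. By conservation of mass, removing the conditioning changes the spectrum by $O(L\mu(A^c)^{1/2})$ in $\ell^1$, which is negligible. ∎

*Proof of Theorem 1.2.* Apply Proposition 2.4 with $T'=|t|$ and let $M\to\infty$. By Fatou's lemma, the event $\mathcal G=\{|D_t|\le\ell,\ |D_{-t}|\le\ell\}$ satisfies $\mu(\mathcal G^c)\le e^{-L^c}$. By Lemma 2.2, for every $F\ge0$,
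$$\int F\,d\mu_t\ge e^{-\ell}\int_{\mathcal G}F\,d\mu,\qquad\int_{\mathcal G}F\circ\Phi_t\,d\mu\le e^\ell\int F\,d\mu.$$
Indicator functions give the total variation bound. For the spectrum, take $F=|u_k|^2$. Both $F$ and $F\circ\Phi_t$ are bounded by the initial mass, so $\mathcal G^c$ contributes $O(Le^{-L^c/2})$. ∎

*Proof of Theorem 1.3.* By (2.6) and (7.1), up to an exponentially small error,
$$\mathbf E_\tau[N_\psi]=-\alpha^2\mathcal SG_\psi-\alpha\mathbf E_\tau[G_\psi]+\alpha^2\int_0^\tau\mathbf E_{t'}[F_\psi]\,dt'.$$
As $M\to\infty$,
$$-\mathcal SG_\psi=\frac2{3L^2}\sum_{\Gamma_4}n^Jb_fb_\psi\longrightarrow L\mathcal R_L(\psi).$$
Also $U^{-1}N_\psi=N_\psi-\int N_\psi\,d\mu$. By conservation of mass, the left side is therefore $L\mathcal N_\psi(\tau)$, up to an exponentially small error and a term that vanishes as $M\to\infty$.

Average over $\tau\in[0,t]$, apply Lemma 7.1 to the last two terms, and let $M\to\infty$. We obtain
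$$\frac1t\int_0^t\mathcal N_\psi(\tau)\,d\tau=\alpha^2\mathcal R_L(\psi)+\frac{\alpha^4}{tL}\int_0^t\mathcal I_\tau\,d\tau+O^*\Big(\frac{\alpha^2}t+|\alpha|^3+\mathfrak a\,\alpha^4t\Big).$$
Since $|\alpha|t\ge L^\epsilon$ and $\mathfrak a=L^{1/2-\gamma}$, the error is $o(\alpha^4t)$. By Lemma 7.2, the middle term is $\frac12\alpha^4t(\mathcal K_6(\psi)+o(1))$.

It remains to show that the kernel is nonzero. The point $I=(1,-1,1,-1,-2,2)$ is resonant for every $\sigma$, and
$$2^\sigma\mathcal T(I)=2^\sigma\Big(\frac4{2^\sigma}-\frac1{2^\sigma-2}-\frac4{3^\sigma-1}\Big)=4-\frac1{1-2^{1-\sigma}}-\frac4{(3/2)^\sigma-2^{-\sigma}}.$$
This is strictly increasing in $\sigma\in(1,2]$ and vanishes at $\sigma=2$. Hence $\mathcal T(I)<0$ for $1<\sigma<2$. ∎
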